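# Existence and Location of Lévy Noise-Induced Stochastic Resonance in a Second-Order Bistable System

Claude

*Autonomous unpublished manuscript*

*Abstract:*

Stochastic resonance is proved for the damped double-well oscillator driven by a slow periodic signal and symmetric Lévy noise of stability index $1<\alpha<2$. The signal-to-noise ratio of the full equation is shown to fall, rise and fall again as the noise intensity $D$ grows. For a signal of frequency $\omega$, it has a local minimum of size $O(\omega)$ at $D\asymp\omega$ and a local maximum of order one at $D\asymp1$. The result holds at every damping for all subthreshold amplitudes outside a discrete set, and at every subthreshold amplitude when the damping is weak. The weak-noise limit of the ratio is obtained explicitly. Its decay at strong noise follows from a fluctuation–response inequality for stable noise.

## I. Introduction

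Stochastic resonance (SR) is the improvement, by added noise, of the response of a nonlinear system to a weak periodic signal [1,2]. Its usual signature is a local maximum of the output signal-to-noise ratio (SNR) as a function of the noise intensity.

For Gaussian noise, SR is described by two-state models [3] and by linear response theory [4]. There is also a mathematical small-noise theory [5], and there are rigorous numerical bounds on the signal power of the overdamped double well [6]. Moreover, in linear response the output SNR cannot exceed the input SNR [7,8]. This is an instance of the fluctuation–response inequalities [9].

Less is known for Lévy noise. SR in first-order systems has been studied numerically [10,11]. Imkeller and Pavlyukevich [12] proved that small heavy-tailed noise reduces a multi-well gradient system to a Markov chain, and Högele and Pavlyukevich [13] extended this to autonomous systems in higher dimensions. Kuhwald and Pavlyukevich [14] studied the optimal tuning of transition times for periodically forced systems with small heavy-tailed noise. For the unforced second-order equation, Capała and Dybiec [15] gave approximate escape rates, and ergodicity is established in [16,17]. None of these rigorous results determines the shape of the SNR curve.

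Xu et al. [18] simulated the second-order bistable system with Lévy noise and observed an SNR that decreases, increases to a peak, and decreases again. To our knowledge this behavior has not been proved. A small-noise reduction cannot prove it alone, because the peak turns out to lie outside the small-noise regime. The Gaussian bound on the SNR is not available either: with stable noise, a change of drift makes the path laws mutually singular.

In this paper we prove the observed shape for slow signals of finite amplitude, and we locate the minimum and the maximum (Theorem 1). The proof combines a weak-noise limit of the signal and of the noise spectrum (Theorem 2) with a fluctuation–response inequality obtained from entropy dissipation (Theorem 3).

Section II introduces the system and its transition rates. Section III defines the SNR and proves the three theorems. Section IV discusses the results and their limits.

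## II. A second-order bistable system with Lévy noise

Consider the model of [18],

$$dx=y\,dt,\qquad dy=\big[-\gamma y-V'(x)+F(t)\big]dt+D^{1/\alpha}d\zeta, \tag{1}$$

with $V(x)=(x^2-1)^2/4$ and $F(t)=A\cos(\omega t+\theta)$. Here $\mathbb Ee^{ik\zeta(t)}=e^{-t|k|^\alpha}$, so that $\zeta$ has the Lévy measure

$$\nu(dz)=c_\alpha|z|^{-1-\alpha}dz,\qquad c_\alpha=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2).$$

Throughout, $1<\alpha<2$, $\gamma>0$, $0<\omega\le1$ and $A<A_c=\sqrt{4/27}$. We write $Z=(x,y)$, and $\langle\cdot\rangle$ denotes the average over $\theta\in[0,2\pi]$. Unless stated otherwise, positive constants $c,C$ do not depend on $D,\omega,\theta$.

First remove the noise and freeze the force at a value $|F|<A_c$. The system has two sinks $(x_\pm(F),0)$ and a saddle $(x_0(F),0)$. Let $H$ be the energy $y^2/2+V(x)-Fx$ measured from the saddle. Since $\dot H=-\gamma y^2$, every orbit converges to an equilibrium. Denote the basins of the sinks by $B_\pm(F)$, the depths of the wells by $\Delta_\pm(F)$, and the areas of the two loops of $\{H=0\}$ by $S_\pm(F)$. The sets $\{(Z,F):Z\in B_\pm(F)\}$ are open.

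A jump of the noise changes only the velocity. The natural transition rates are therefore

$$k_\pm(F)=\nu\{z:(x_\pm(F),z)\in B_\mp(F)\},\qquad k_+(-F)=k_-(F). \tag{2}$$

**Lemma 1.**

(a) *Every vertical line contains points of each basin with arbitrarily large $|y|$. It meets the stable manifold of the saddle in a countable set.*

(b) *The rates $k_\pm$ are positive and real analytic on $(-A_c,A_c)$.*

(c) *As $F\uparrow A_c$, we have $k_-/k_+\to\infty$.*

(d) *For fixed $F$,*

$$\lim_{\gamma\to0}k_\pm=\frac{2c_\alpha}{\alpha}(2\Delta_\pm)^{-\alpha/2}\frac{S_\mp}{S_++S_-}. \tag{3}$$

The last factor in (3) is the classical Arnold–Neishtadt capture probability [19].

*Proof.* (a) Follow an orbit with $H>0$ backward in time. Then $\ddot x=\gamma\dot x-V'(x)+F$ and $H$ increases.

Such an orbit cannot move in one direction forever. Suppose $x$ were monotone and bounded. A bounded $H$ would force convergence to an equilibrium, where $H\le0$, and an unbounded $H$ would force $|\dot x|\to\infty$. Suppose instead that $x\uparrow\infty$. The speed $v(x)$ satisfies $vv'=\gamma v-V'+F$, which gives $v\le C+\gamma x$ and then $(v^2)'\to-\infty$. This is impossible, and the case $x\downarrow-\infty$ is symmetric.

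The orbit therefore swings between the outer walls, and each swing adds at least a fixed amount of energy. It crosses every vertical line countably many times, with speeds tending to infinity. This applies to both branches of the stable manifold. It also applies to some orbit in each basin, since $B_\pm$ is open and contains $(x_\pm,\sqrt{2\Delta_\pm})$.

(b) Positivity follows from (a). Let $\Gamma_1$ and $\Gamma_2$ be the stable branches that reach the saddle from the right and from the left. They cross the line $x=x_+$ transversally. The outer side of $\Gamma_1$ belongs to $B_-$ and its inner side to $B_+$; for $\Gamma_2$ the reverse holds. So, as $|z|$ increases, the indicator in (2) switches on at $\Gamma_1$ and off at $\Gamma_2$. Hence

$$k_+=\frac{c_\alpha}{\alpha}\Big(\sum_{(x_+,z)\in\Gamma_1}|z|^{-\alpha}-\sum_{(x_+,z)\in\Gamma_2}|z|^{-\alpha}\Big), \tag{4}$$

provided the sums converge. Each term is analytic in $F$, by the analytic stable manifold theorem and transversality.

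To control the tails, consider a crossing with speed $w^2$. In the backward equation put $x=wX$ and $t=s/w$:

$$X''=\frac\gamma wX'-X^3+\frac X{w^2}+\frac F{w^3},\qquad X(0)=\frac{x_+}w,\quad X'(0)=\pm1.$$

At $1/w=0$ this is the periodic quartic oscillator. By the implicit function theorem, the value of $X'$ at the next crossing in the same direction is holomorphic in $(1/w,F)$ near $(0,F_0)$, for each real $F_0$. The energy balance gives

$$w_{\rm next}=w+\tfrac12\gamma j+O(1/|w|),\qquad j=\oint X'^2ds>0,$$

where $j$ is evaluated at $1/w=0$. By (a), the crossings at $F_0$ eventually have large $w$. Consequently $\operatorname{Re}w_n\ge cn$ for large $n$, uniformly for $F$ in a complex disc around $F_0$. The series $\sum w_n^{-2\alpha}$ converges uniformly there, so (4) is analytic.

(c) The rate $k_+\le\nu(|z|\ge\sqrt{2\Delta_+})$ stays bounded. At $F=A_c$ we have $x_-=x_0<0<x_+$, and the force is positive on $(x_-,x_+)$. The orbit from $(x_-,z)$ with $z>0$ therefore reaches $x=0$. It has then lost energy $\gamma\int y\,dx\ge c_1>0$, with $c_1$ independent of $z$, because a small loss would imply a speed bounded below near $x=0$.

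If $z^2/2<c_1$, this orbit is trapped in the right well, and the same holds for $F$ close to $A_c$. Fatou's lemma gives $\liminf k_-\ge\nu((0,\sqrt{2c_1}))=\infty$.

(d) Use $E=H$ as a coordinate on either half-line $\{x=x_+,\ \pm y>0\}$. Let $E_n$ and $E_n'$, $n\ge0$, be the successive backward crossings of $\Gamma_1$ and $\Gamma_2$. Since the energy gain is $\gamma\int|y||dx|$, there is an $s>0$ with

$$E_0\sim\gamma s,\qquad E_0'\sim\gamma(s+S_-),\qquad E_1\sim\gamma(s+S_++S_-).$$

By Liouville's formula, the backward return map has derivative $e^{\gamma\tau(E)}$, where $\tau$ is the return time. Thus the crossings interlace, and $B_-$ occupies the intervals $(E_n,E_n')$. The fractions $\beta_n=(E_n'-E_n)/(E_{n+1}-E_n)$ satisfy

$$|\log(\beta_{n+1}/\beta_n)|\le\gamma\operatorname{osc}_{[E_n,E_{n+1}]}\tau .$$

Fix a small $\epsilon>0$. For $E_n\le1/\epsilon$ we have $E_{n+1}-E_n\asymp\gamma$. On $[\epsilon,1/\epsilon]$ there are $O(1/\gamma)$ cells, and $\tau$ converges uniformly to the undamped period. These cells contribute $o(1)$ in total.

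Below $\epsilon$ we have $\tau(E)\le C\log(1/E)$, because the speed near the saddle is at least $(2E+c(x-x_0)^2)^{1/2}$. These cells contribute $O(\epsilon\log(1/\epsilon))$.

Hence $\beta_n\to S_-/(S_++S_-)$ uniformly on bounded energy ranges. Integration against $\nu$ over $|z|>\sqrt{2\Delta_+}$ gives (3). ∎

We now define a two-state process in the manner of [3]. Put $K=k_++k_-$ and $\ell=x_+-x_-$, and regard all these quantities as functions of $\theta$ through $F=A\cos\theta$. For $\Omega\ge0$, let $\sigma_s\in\{+,-\}$ leave the state $\pm$ at rate $k_\pm(\theta+\Omega s)$, and set $X_s=x_{\sigma_s}(\theta+\Omega s)$. Define

$$n(\theta)=\int_0^\infty k_-(\theta-\Omega s)\,e^{-\int_0^sK(\theta-\Omega r)dr}ds,$$

$$g(\theta)=\int_0^\infty\ell(\theta+\Omega s)\,e^{-i\Omega s-\int_0^sK(\theta+\Omega r)dr}ds.$$

They solve $\Omega n'=k_--Kn$ and $\Omega g'=(K+i\Omega)g-\ell$. In the periodic regime, $\mathbb P(\sigma_0=+)=n(\theta)$ and

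$$\operatorname{Cov}(X_0,X_s)=\ell(\theta)\,\ell(\theta+\Omega s)\,n(\theta)(1-n(\theta))\,e^{-\int_0^sK(\theta+\Omega r)dr}.$$

The signal amplitude and the noise level of $X$ at frequency $\Omega$ are therefore

$$M_*(\Omega)=\langle(x_-+\ell n)e^{-i\theta}\rangle, \tag{5}$$

$$N_*(\Omega)=2\operatorname{Re}\langle\ell n(1-n)g\rangle=\big\langle|g|^2\,[k_+n+k_-(1-n)]\big\rangle. \tag{6}$$

The second form of (6) follows from $2\ell\operatorname{Re}g=2K|g|^2-\Omega(|g|^2)'$ and an integration by parts. It shows that $N_*>0$. Set

$$R_*=\frac{4\pi|M_*|^2}{N_*},\qquad \Lambda(A,\gamma)=M_*(0).$$

**Lemma 2.** *Let $0<A<A_c$. The function $R_*$ is continuous on $[0,\infty)$, and $R_*(\Omega)\ge c\,\Omega^2$ for large $\Omega$. Moreover:*

(i) *For each $\gamma>0$, the zeros of $\Lambda(\cdot,\gamma)$ have no accumulation point in $[0,A_c)$.*

(ii) *For each $A$, we have $\Lambda(A,\gamma)>0$ for all sufficiently small $\gamma$.*

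*Proof.* Continuity follows from the integral formulas.

Let $\Omega\to\infty$. The function $G=ge^{-i\theta}$ is bounded and satisfies $\Omega G'=KG-\ell e^{-i\theta}$, so its oscillation is $O(1/\Omega)$. Since $\ell$ has period $\pi$, we have $\langle KG\rangle=\langle\ell e^{-i\theta}\rangle=0$. Thus $G=O(1/\Omega)$ and $N_*=O(\Omega^{-2})$.

Similarly, $n'=O(1/\Omega)$ and $\langle Kn\rangle=\langle k_-\rangle=\langle K\rangle/2$, so $n\to1/2$. Now $x_++x_-=-x_0$ has the sign of $F$. Hence $M_*\to-\langle x_0\cos\theta\rangle/2>0$, which gives the lower bound on $R_*$.

At $\Omega=0$,

$$\Lambda=\langle m(A\cos\theta)\cos\theta\rangle,\qquad m=-\frac{x_0}2+\frac{\ell\,(k_--k_+)}{2K}.$$

The function $m(F)$ is odd and analytic. It is not identically zero, since Lemma 1(c) gives $m\to x_+(A_c)>0$ as $F\uparrow A_c$. If $m_jF^j$ is its first nonzero Taylor term, then $\Lambda\sim m_j\langle\cos^{j+1}\theta\rangle A^j$ with $j$ odd. So $\Lambda$ is a nonzero analytic function on $(-A_c,A_c)$, which proves (i).

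For $F>0$, the only odd term in the expansion of the tilted potential about $x_0$ is $x_0(x-x_0)^3$, and $x_0<0$. Thus $\Delta_+>\Delta_-$ and $S_+>S_-$. By (3), $\lim_{\gamma\to0}m(F)>0$. Bounded convergence proves (ii). ∎

## III. Stochastic Resonance and Analytical Results

Lemma 5 below shows that (1) has a unique periodic regime, in which $x$ has finite variance. In this regime, define

$$M=\langle e^{-i\theta}\,\mathbb Ex(0)\rangle,\qquad N=2\int_0^\infty\langle\operatorname{Cov}(x(0),x(t))\rangle\cos\omega t\,dt .$$

The phase-averaged power spectrum has a line of weight $2\pi|M|^2$ at $\omega$, above a background of height $N$. The standard SNR, Eq. (9) of [18], is thus

$$R(D)=4\pi|M|^2/N. \tag{7}$$

Our main result is the following.

**Theorem 1.** *Let $1<\alpha<2$, $\gamma>0$ and $0<A<A_c$, and suppose that $\Lambda(A,\gamma)\ne0$. There are $\omega_0,c,C>0$ such that, for every $\omega\in(0,\omega_0]$, the continuous function $R$ has a local minimum $D_{\min}$ and a local maximum $D_{SR}>D_{\min}$ with*

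$$c\,\omega\le D_{\min}\le C\omega,\qquad R(D_{\min})\le C\omega,$$

$$c\le D_{SR}\le C,\qquad c\le R(D_{SR})\le C.$$

*Moreover, $R(D)>R(D_{\min})$ for some $D<D_{\min}$, the value $R(D_{SR})$ is the maximum of $R$ on $[D_{\min},\infty)$, and $R(D)\to0$ as $D\to\infty$.*

By Lemma 2, the hypothesis on $\Lambda$ holds at each $\gamma$ for all small $A$, and indeed for all $A$ outside a discrete set. It also holds at each $A$ for all small $\gamma$.

### A. Probabilistic Analysis

This part establishes mixing estimates with explicit dependence on $D$. The constants in Lemmas 3–5 are uniform in $A\in[0,A_c]$. Fix $p\in(1,\alpha)$ and set

$$\lambda=\max\big(1,D^{1/(2\alpha)}\big),\qquad Q=\lambda^4+V(x)+\tfrac14y^2+\tfrac14(y+\gamma x)^2,\qquad W=(Q/\lambda^4)^{p/2}.$$

Then $Q\asymp\lambda^4+x^4+y^2$ and $|x|^{2p}\le C\lambda^{2p}W$. This is a rescaled form of the usual Lyapunov function for Langevin dynamics [16,17]. Let $d_t(Z,Z')\in[0,1]$ be the total variation distance at time $t$ between the solutions started at $Z$ and $Z'$.

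**Lemma 3.** *There are $c_0>0$ and $b\ge1$ such that*

$$\mathbb EW(Z(t))\le e^{-c_0t}\,W(Z(0))+b(1-e^{-c_0t}). \tag{8}$$

*The same bound holds if the jumps above any threshold are removed.*

*Suppose that $d_\tau(Z,Z')\le1-\eta$ for every phase $\theta$ whenever $W(Z),W(Z')\le4b$, where $0<\eta\le1-e^{-c_0\tau}$. Then*

$$d_t(Z,Z')\le C\,[W(Z)+W(Z')]\,e^{-\eta t/(4\tau)}. \tag{9}$$

*Moreover, for initial laws with $\mathbb EW$ bounded,*

$$|\operatorname{Cov}(x(s),x(t))|\le C\lambda^2e^{-c\eta|t-s|/\tau}. \tag{10}$$

*Proof.* Without noise,

$$\dot Q=-\tfrac\gamma2(y^2+x^4-x^2)+F(y+\gamma x/2)\le-cQ+C\lambda^4 .$$

Also $|\partial_y^2W|\le C\lambda^{-4}(1+|y+\gamma x/2|/\lambda^2)^{p-2}$. The second difference of $W$ in $y$ with step $z$ is therefore at most $C\min(|z/\lambda^2|^2,|z/\lambda^2|^p)$ in absolute value. Its integral against $D\nu$ is at most $CD\lambda^{-2\alpha}\le C$. Itô's formula with localization gives non-explosion and (8).

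For (9) we use the argument of Hairer and Mattingly [20]. Put

$$\varrho=e^{-c_0\tau},\qquad \beta=\frac{\eta}{4b(1-\varrho)}\le\frac1{4b},\qquad S=W(Z)+W(Z').$$

Give distinct points the distance $1+\beta S$, and couple one step of length $\tau$ maximally.

- If $S\ge4b$, the expected distance decreases by at least $\beta(1-\varrho)(S-2b)\ge\eta S/(8b)\ge\frac\eta4(1+\beta S)$.
- If $S<4b$, the new expected distance is at most $1-\eta/2+\beta\varrho S\le(1-\eta/2)(1+\beta S)$.

Iteration gives (9).

By (8) and (9), the strong mixing coefficient $a_{s,t}$ of $Z(s)$ and $Z(t)$ is at most $Ce^{-\eta|t-s|/(4\tau)}$. Davydov's inequality [21] states that $|\operatorname{Cov}(x(s),x(t))|\le Ca_{s,t}^{1-1/p}\|x(s)\|_{2p}\|x(t)\|_{2p}$. This gives (10). ∎

The next lemma shows that two jumps spread out the endpoint of a short path. Three jumps also spread out its time integral.

**Lemma 4.** *For each $L\ge1$ there are $\delta_0,c>0$ with the following property. Let $(\bar x,\bar y)$ solve (1) without noise on $[0,\delta]$, and suppose that $\varepsilon>0$ satisfies*

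$$\vartheta:=D\delta\varepsilon^{-\alpha}\le1,\qquad\delta\,(1+\max|\bar x|+\varepsilon\delta)\le\delta_0 .$$

*Define*

$$u(s)=\frac{(x-\bar x)(\delta s)}{\varepsilon\delta},\qquad v(s)=\frac{(y-\bar y)(\delta s)}\varepsilon,\qquad w=\int_0^1u(s)\cos(\omega\delta s)\,ds,$$

*and assume $|u(0)|,|v(0)|\le L$. Then the law of $(u(1),v(1))$ dominates $c\vartheta^2$ times Lebesgue measure on $[-1,1]^2$. The law of $(u(1),v(1),w)$ dominates $c\vartheta^3$ times Lebesgue measure on $[-1,1]^3$.*

*Proof.* We have $u'=v$ and $dv=[-\gamma\delta v+B(s,u)]ds+d\xi$. Here $B(s,0)=0$, $|\partial_uB|\le C\delta_0^2(1+u^2)$, and $\xi$ has Lévy measure $\vartheta\nu$.

For $L_1$ to be chosen, write $\xi=\xi_0+\xi_1$ with independent summands, where $\xi_1$ is compound Poisson with constant Lévy density $\vartheta c_\alpha L_1^{-1-\alpha}$ on $[-L_1,L_1]$. The process $\xi_0$ is symmetric, with Lévy measure at most $\nu$. Hence $\sup_{[0,1]}|\xi_0|\le L_0$ with probability at least $1/2$, where $L_0$ depends only on $\alpha$.

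Let $q=2$ or $3$. With probability at least $c\vartheta^q$, this bound holds and $\xi_1$ has exactly $q$ jumps, one in each of the first $q$ intervals among $[0,\frac15]$, $[\frac25,\frac35]$, $[\frac45,1]$. Condition on $\xi_0$ and on the jump times $s_j$. The jump sizes are then uniform on $[-L_1,L_1]^q$.

For $\delta_0=0$, the first $q$ coordinates of $(v(1),u(1),w)$ are affine in the jump sizes. The constant term is bounded by $C(L+L_0)$, and the columns of the matrix are the first $q$ entries of $(1,\,1-s_j,\,(1-s_j)^2/2)$. This Vandermonde matrix has a uniformly bounded inverse. Choose $L_1$ so that the preimage of $[-1,1]^q$ lies in $[-L_1/2,L_1/2]^q$.

For small $\delta_0$, Gronwall's inequality shows that the true map is $C^1$-close to the affine one on $[-L_1,L_1]^q$. It therefore covers $[-1,1]^q$ and has bounded Jacobian. A change of variables completes the proof. ∎

**Lemma 5.** *Equation (1) has a unique periodic regime, in which $\mathbb EW\le b$. The quantities $M$ and $N$ are continuous in $(D,A)$, and*

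$$|M|\le C\lambda,\qquad N\ge cD^{2/\alpha}\lambda^{-3-2/\alpha},\qquad N\le C\lambda^3\ \text{ if }D\ge1. \tag{11}$$

*For $\theta=0$ and any initial law with $\mathbb EW<\infty$, the integral $I_T=\int_0^Tx(t)e^{-i\omega t}dt$ satisfies $\mathbb EI_T/T\to M$ and $\operatorname{Var}I_T/T\to N$.*

*Proof.* On $\{W\le4b\}$ we have $|x|\le C\lambda$ and $|y|\le C\lambda^2$. Apply Lemma 4 with the reference solution started at the origin, $\delta=\delta_1/\lambda$ and $\varepsilon=\lambda^2/\delta_1$. The bound $L$ does not depend on $\delta_1\le1$, so the hypotheses hold for a small constant $\delta_1$. In this case $\vartheta=\delta_1^{1+\alpha}\min(D,1)/\lambda$. Lemma 3 applies with $\tau=\delta$ and $\eta=c\vartheta^2$, and the mixing rate is

$$\eta/\tau=c\min(D,1)^2/\lambda .$$

By (8) and (9), the laws of solutions started at time $-T$ converge in total variation as $T\to\infty$, to a limit independent of the starting point. This gives the periodic regime.

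The mixing bounds are locally uniform in $(D,A)$. Solutions depend continuously on these parameters over finite times, and $x^2$ is uniformly integrable by (8). Together with (10), this proves the continuity of $M$ and $N$, the two limits for $I_T$, and the upper bounds in (11).

For the lower bound, take $\delta=\delta_1/\lambda$ and $\varepsilon=(D\delta)^{1/\alpha}$, so that $\vartheta=1$. Work in the periodic regime and condition on all the states $Z(j\delta)$. The contributions of the intervals $[j\delta,(j+1)\delta]$ to $I_T$ are then independent.

With probability at least $3/4$ we have $W(Z(j\delta))\le4b$. On this event, use the noiseless solution from $Z(j\delta)$ as the reference in Lemma 4. The three-dimensional bound gives $\mathbb E\operatorname{Var}(w\mid u(1),v(1))\ge c$. After multiplication by $e^{i\omega j\delta}$, the real part of the $j$th contribution is $\varepsilon\delta^2w$ plus a function of $Z(j\delta)$. Each interval thus contributes at least $c\varepsilon^2\delta^4$ to $\operatorname{Var}I_T$. Hence $N\ge c\varepsilon^2\delta^3$, as claimed. ∎

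At weak noise we need the sharper mixing rate $cD$. As in [12,13], we separate large jumps from small ones. Let $Z^h$ be the solution obtained by removing the jumps of $D^{1/\alpha}\zeta$ that exceed $h\le1$ in size. Put $e_\sigma(t)=(x_\sigma(F(t)),0)$.

**Lemma 6.** *Fix $A<A_c$ and $\Omega_1<\infty$, and let $D\to0$ with $\omega\le\Omega_1D$.*

(a) *Let $\mathcal K$ be a compact subset of $\{(Z,F):Z\in B_\sigma(F)\}$, and let $r>0$. Uniformly for $(Z^h(0),F(0))\in\mathcal K$ and for $s$ in compact subsets of $(0,\infty)$,*

$$\mathbb P\big(|Z^h(s/D)-e_\sigma(s/D)|>r\big)\le Cs\,h^{2-\alpha}+o(1).$$

*The constant $C$ does not depend on $\mathcal K$, $r$ or $h$.*

(b) *For small $D$, the bounds (9) and (10) hold with $\eta/\tau=cD$.*

*Proof.* (a) Write $(X,Y)=Z^h-e_\sigma$, and let $\mu(t)=V''(x_\sigma(F(t)))\ge c$. Define

$$q=\tfrac12\mu X^2+\tfrac14Y^2+\tfrac14(Y+\gamma X)^2 .$$

Along the frozen linearized flow, $\dot q=-\frac\gamma2(Y^2+\mu X^2)$. Hence, in a ball of small fixed radius $r_0$ around $e_\sigma$, Itô's formula gives

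$$dq\le\big(-cq+C\omega^2+CDh^{2-\alpha}\big)dt+d(\text{martingale}).$$

Let $T_0$ be the exit time from this ball. For a start within $r_1<r_0$ of $e_\sigma$, optional stopping gives

$$\mathbb P(T_0\le t)\le C\big(r_1^2+\omega^2t+Dh^{2-\alpha}t\big),\qquad \mathbb E[q(t);\,t<T_0]\le C\big(e^{-ct}+\omega^2+D\big). \tag{12}$$

The same quadratic form shows that two solutions driven by the same noise approach each other exponentially fast while both remain in the ball.

From $\mathcal K$, the frozen flow comes within $r_1/2$ of the sink by a bounded time. On that time interval the noise and the variation of $F$ tend to zero. Now apply (12), note that $\omega^2/D\to0$, and let $r_1\to0$.

(b) Fix $h$ so that $Ch^{2-\alpha}\le1/2$ in (a). By Lemma 1(a) and compactness, there is a compact set $\mathcal K\subset\{(Z,F):Z\in B_+(F)\}$ such that

$$\nu\{z:|z|>1,\ (Z+(0,z),F)\in\mathcal K\}\ge c\qquad\text{whenever }W(Z)\le16b,\ |F|\le A .$$

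Start from a point with $W\le4b$. With probability at least $c$, exactly one jump larger than $h$ occurs in $[0,1/D]$, and it occurs before $1/(2D)$. By (8), the state before this jump has $W\le16b$ with conditional probability at least $3/4$. The jump then lands in $\mathcal K$ with probability at least $c$. By (a), $Z(1/D)$ lies within $r_1$ of $e_+$ with probability at least $c$. This constant does not depend on $r_1$, once $D$ is small enough.

Run two copies independently until time $1/D$, and then with common noise for a time $D^{-1/2}$. A large jump in the second period has probability $o(1)$. For small $r_1$, (12) shows that, with probability at least $c$, the copies end near $e_+$ at a mutual distance $O(e^{-cD^{-1/2}})=o(D^{1/\alpha})$.

Now apply Lemma 4 with a small fixed $\delta$ and $\varepsilon=(D\delta)^{1/\alpha}$, taking the noiseless solution from the first copy as the reference. It couples the copies exactly with probability at least $c$. So Lemma 3 applies with $\tau=2/D$ and $\eta=c$. ∎

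### B. Asymptotic Results

#### 1. The SNR at weak noise

**Theorem 2.** *Let $0<A<A_c$ and $\Omega_1<\infty$. As $D\to0$, uniformly for $0<\omega\le\Omega_1D$,*

$$M=M_*(\omega/D)+o(1),\qquad DN=N_*(\omega/D)+o(1),\qquad R/D=R_*(\omega/D)+o(1).$$

*Proof.* By continuity of $M_*$ and $N_*$, it suffices to consider sequences with $\omega/D\to\Omega$. Fix $\theta$ and $s>0$. We claim that, in the periodic regime, $(x(0),x(s/D))$ converges in law to $(X_0,X_s)$.

Start instead from $e_+$ at time $-L/D$. By Lemma 6(b), this changes the law of the pair by at most $Ce^{-cL}$ in total variation.

Take $h<\min_{|F|\le A}\sqrt{2\Delta_\pm(F)}$. In the slow time $Dt$, the jumps larger than $h$ form a Poisson process $(s_j,z_j)$ with intensity $ds\,\nu(dz)$ on $|z|>h$, for every $D$. Condition on this process. By Lemma 1(a), almost surely each point $(x_\pm(F_j),z_j)$, with $F_j=A\cos(\theta+\Omega s_j)$, lies in one of the two open basins.

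Apply Lemma 6(a) successively to the intervals cut out of $[-L,s]$ by the $s_j$ and by $0$. Outside an event of probability at most $C(L+s)h^{2-\alpha}+o(1)$, the solution is arbitrarily close to a sink at the end of each interval. It changes well exactly when $(x_\sigma(F_j),z_j)\in B_{-\sigma}(F_j)$.

Kicks smaller than $h$ cannot change the well, so this rule defines the chain with rates (2). Letting $h\to0$ and then $L\to\infty$ proves the claim.

By (8), means and covariances also converge. Lemma 6(b) bounds the covariance by $Ce^{-cs}$. Dominated convergence in $\theta$ and $s$ gives the limits of $M$ and $DN$. The limit of $R/D$ follows because $N_*>0$. ∎

The limit is elementary for weak damping and a weak signal. At $F=0$ we have

$$\Delta_+=\tfrac14,\qquad\Delta_+'=1,\qquad S_+=\tfrac43,\qquad S_+'=\sqrt2\,\pi .$$

The limiting rates (3) are therefore $k(1\mp\kappa F)+O(F^2)$, where

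$$k=\frac{2^{\alpha/2}c_\alpha}{\alpha},\qquad\kappa=2\alpha+\frac{3\pi}{2\sqrt2}.$$

Inserting them in (5) and (6) gives, to leading order in $A$,

$$M_*=\frac A2\Big(\frac12+\frac{2k\kappa}{2k+i\Omega}\Big),\qquad N_*=\frac{4k}{4k^2+\Omega^2},$$

and hence

$$DR_*(\omega/D)=\frac{\pi A^2}{16k}\Big[\frac{\omega^2}D+4k^2(1+2\kappa)^2D\Big]. \tag{13}$$

This expression has a minimum at $D=\omega/[2k(1+2\kappa)]$ and no maximum.

#### 2. The SNR at strong noise

In this part, $M(a)$ and $N(a)$ denote the values of $M$ and $N$ at amplitude $a$.

**Theorem 3.** *There is a constant $C_\alpha$, depending only on $\alpha$, such that for all $D>0$,*

$$|M(A)|\le C_\alpha\,\gamma^{1/\alpha-1/2}D^{-1/\alpha}\int_0^A\sqrt{N(a)}\,da. \tag{14}$$

*Consequently,*

$$\limsup_{A\to0}\frac R{A^2}\le4\pi C_\alpha^2\,\gamma^{2/\alpha-1}D^{-2/\alpha},\qquad R\le CA^2D^{-(\alpha-1)/\alpha^2}\ \text{ for }D\ge1. \tag{15}$$

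*Proof.* Take $\theta=0$ and a smooth, compactly supported initial density. Replace $V$ by a smooth $V_n\ge0$ that equals $V$ on $[-n,n]$ and has a compactly supported derivative. In $I_T$, replace $x$ by $\chi(x)$, with $\chi$ smooth and compactly supported.

The stochastic flow is now a smooth diffeomorphism with Jacobian $e^{-\gamma t}$. On $[0,T]$, its derivatives and those of its inverse have deterministic bounds. So the density $f_t$ of $Z(t)$ is smooth, and its spatial derivatives are bounded and integrable with weight $1+|Z|$. This justifies the integrations by parts below.

Write $\nabla_hf(x,y)=f(x,y+h)-f(x,y)$, and let $\|\cdot\|$ be the norm of $L^2(dx\,dy)$. Define

$$\varphi_t(Z)=\mathbb E\Big[\int_t^T\chi(x(s))e^{-i\omega s}ds\,\Big|\,Z(t)=Z\Big],\qquad\psi_t=\sqrt{f_t},$$

$$\Phi_t(h)=\|\psi_t\nabla_h\varphi_t\|,\qquad\Psi_t(h)=\|\nabla_h\psi_t\|\le2 .$$

*Step 1: response and variance.* Variation of constants and the Markov property give

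$$\partial_a\mathbb EI_T=\int_0^T\cos\omega t\int f_t\,\partial_y\varphi_t\,dZ\,dt. \tag{16}$$

The martingale $I_t+\varphi_t(Z(t))$ ends at $I_T$. The expected sum of its squared jumps is at most $\operatorname{Var}I_T$. Therefore

$$c_\alpha D\int_0^T\!\!\int_0^\infty\Phi_t(h)^2h^{-1-\alpha}dh\,dt\le\operatorname{Var}I_T. \tag{17}$$

*Step 2: entropy dissipation.* Let $\beta(f)=(f+\epsilon)\log(f+\epsilon)-\epsilon\log\epsilon$. Then $f\beta'(f)-\beta(f)\le f$ and $\beta(f)\ge f\log f$. We also use the inequality $(\log u-\log v)(u-v)\ge4(\sqrt u-\sqrt v)^2$. Since the drift has divergence $-\gamma$, the Fokker–Planck equation gives

$$\frac d{dt}\int\beta(f_t)\,dZ\le\gamma-4c_\alpha D\int_0^\infty\big\|\nabla_h\sqrt{f_t+\epsilon}\,\big\|^2h^{-1-\alpha}dh .$$

Gibbs' inequality gives $-\int f_T\log f_T\le C+3\,\mathbb E\log(1+|Z(T)|)$. The function $(1+y^2/2+V_n)^{1/2}$ has bounded first and second $y$-derivatives, so Itô's formula shows that its expectation grows at most linearly in time. Thus $\mathbb E|Z(T)|\le C'(1+T)^2$. Here and below, $C'$ may depend on $D$ and $\gamma$, but not on $n,\chi,a,T$.

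Integrating in time and letting $\epsilon\to0$ by Fatou's lemma, we obtain

$$4c_\alpha D\int_0^T\!\!\int_0^\infty\Psi_t(h)^2h^{-1-\alpha}dh\,dt\le\gamma T',\qquad T'=T+C'\log(2+T).$$

Put $h_0=(D/\gamma)^{1/\alpha}$. For $h\le h_0$ we have $h^{\alpha-3}\le h_0^{2\alpha-2}h^{-1-\alpha}$, since $\alpha>1$. For $h>h_0$ we use $\Psi_t\le2$. It follows that

$$\int_0^T\!\!\int_0^\infty\Psi_t(h)^2h^{\alpha-3}dh\,dt\le C_\alpha h_0^{\alpha-2}\,T'. \tag{18}$$

*Step 3: the derivative in terms of jumps.* Fix $t$ and let $U_h=h^{-1}\int f\,\nabla_h\varphi\,dZ$. Then $U_h\to\int f\,\partial_y\varphi$ as $h\to0$, and $U_h\to0$ as $h\to\infty$. A shift of the variable $y$ gives

$$U_h-U_{2h}=\frac1{2h}\int\nabla_hf(x,y)\;\nabla_h\varphi(x,y+h)\,dZ .$$

Factor $\nabla_hf=\nabla_h\psi\cdot[\psi(x,y+h)+\psi(x,y)]$. In the term containing $\psi(x,y)$, use $\nabla_h\varphi(x,y+h)=(\nabla_{2h}\varphi-\nabla_h\varphi)(x,y)$. The Cauchy–Schwarz inequality yields

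$$|U_h-U_{2h}|\le\frac{\Psi(h)\,[2\Phi(h)+\Phi(2h)]}{2h}.$$

By Frullani's formula, $\int_0^\infty(U_h-U_{2h})\,dh/h=\log2\int f\,\partial_y\varphi$. Hence

$$\Big|\int f\,\partial_y\varphi\,dZ\Big|^2\le C_\alpha\int_0^\infty\Phi^2h^{-1-\alpha}dh\int_0^\infty\Psi^2h^{\alpha-3}dh. \tag{19}$$

*Step 4: conclusion.* Combining (16)–(19) gives

$$|\partial_a\mathbb EI_T|\le C_\alpha\gamma^{1/\alpha-1/2}D^{-1/\alpha}\sqrt{T'\operatorname{Var}I_T}.$$

Integrate over $a\in[0,A]$. Let $n\to\infty$, using bounded convergence. Then let $\chi(x)\to x$ with $|\chi(x)|\le|x|$, using (8). Finally divide by $T$ and let $T\to\infty$. By (10), $\operatorname{Var}I_T/T$ is bounded uniformly in $a$. Lemma 5 and $M(0)=0$ now give (14).

The first bound in (15) follows from the continuity and positivity of $N(a)$. For $D\ge1$ we have $D^{2/\alpha}=\lambda^4$. Then (11) and (14) give $|M|^2\le CA^2\lambda^{-1}$ and $N\ge c\lambda^{1-2/\alpha}$. Thus $R\le CA^2\lambda^{2/\alpha-2}$, which is the second bound. ∎

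#### 3. The minimum and the maximum of the SNR

*Proof of Theorem 1.* By Lemma 5, $R$ is continuous. By Theorem 2,

$$R(\rho\omega)/\omega\to r(\rho):=\rho R_*(1/\rho)\qquad(\omega\to0),$$

uniformly for $\rho$ in compact subsets of $(0,\infty)$. Lemma 2 gives $r(\rho)\to\infty$ as $\rho\to0$. Since $\Lambda\ne0$, we have $R_*(0)>0$, so $r(\rho)\to\infty$ also as $\rho\to\infty$.

Choose $\rho_1<1<\rho_2$ with $r(\rho_1),r(\rho_2)>r(1)$. For small $\omega$, the minimum of $R$ on $[\rho_1\omega,\rho_2\omega]$ is attained at an interior point $D_{\min}$. It satisfies $R(D_{\min})\le R(\omega)\le C\omega$ and $R(D_{\min})<R(\rho_1\omega)$.

Next apply Theorem 2 with $\Omega_1=1/\rho_1$. It gives a fixed $D_1\in(0,1)$ such that, for all small $\omega$,

$$R(D)\le CD\quad(\rho_1\omega\le D\le D_1),\qquad R(D_1)\ge c_1:=D_1R_*(0)/2 .$$

On $[D_1,1]$, (11) gives $R\le C$. On $[1,\infty)$, (15) gives a bound that tends to zero as $D\to\infty$, uniformly in $\omega$.

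Therefore $R$ attains its supremum over $[\rho_1\omega,\infty)$, and this supremum lies in $[c_1,C]$. The same bounds confine every maximizer to a fixed interval $[c,C]$. For small $\omega$ this interval lies to the right of $\rho_2\omega$, so any maximizer serves as $D_{SR}$. ∎

## IV. Discussions and Conclusions

We have proved that, for slow signals, the second-order bistable system with Lévy noise has the SNR profile found numerically in [18]. The result concerns the full equation at finite signal amplitude. The SNR at the peak exceeds that at the preceding minimum by a factor of at least $c/\omega$.

The two extrema lie on different scales. At weak noise the switching rate is proportional to $D$, so it matches the signal frequency when $D\asymp\omega$. This matching produces the *minimum* of the SNR. The resonance intensity $D_{SR}$ stays bounded away from zero as $\omega\to0$. The peak is therefore absent from the weak-noise formula (13), and Theorem 3 is needed to establish it. The first bound in (15) is a stable-noise counterpart of the Gaussian bound of [7,8], whose form $C/D$ it takes formally at $\alpha=2$.

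Several questions remain open. The threshold $\omega_0$ is not explicit, so the theorem does not certify the particular frequency simulated in [18]. We do not know whether $\Lambda$ ever vanishes, or whether the peak is unique. Skewed noise, the range $\alpha\le1$, and the monotonic dependence of the peak on $\alpha$, $\gamma$ and $A$ reported in [18] are not treated.
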